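\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=green]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks[3]

\title{\bfseries Hamiltonian structures of the Oriented Associativity and WDVV
equations in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
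We prove that the Oriented Associativity equation with a flat unit, written as a
family of systems of conservation laws, is tri-Hamiltonian in every dimension
$N\ge3$. The operators have orders one, two and three, and belong to an explicit
infinite compatible family. This family contains all weakly nonlocal Hamiltonian
operators of the equation, and the local ones form a single pencil. The same
construction proves the bi-Hamiltonian conjecture for the WDVV equations, including
uniqueness, for every dimension and every metric.
\end{abstract}

\section{Introduction}

Flat $F$-manifolds are described by the \emph{Oriented Associativity equation}
\begin{equation}\label{ori}
\frac{\p^2c^i}{\p t^j\p t^m}\frac{\p^2c^m}{\p t^k\p t^n}=
\frac{\p^2c^i}{\p t^k\p t^m}\frac{\p^2c^m}{\p t^j\p t^n}
\end{equation}
for $N$ functions of $N$ variables, usually supplemented by the flat unit condition
$\p^2c^i/\p t^1\p t^k=\delta^i_k$. If $c^i$ is a gradient with respect to a constant
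metric $\eta$, one obtains the WDVV equations of the theory of Frobenius manifolds
\cite{Dub}. Both equations can be put in the form of systems of conservation laws,
and one may ask which Hamiltonian operators these systems have.

For the Oriented Associativity equation the results known to us concern $N=3$. Pavlov
and Sergyeyev \cite{PS} found a local first-order operator. Pavlov and Vitolo
\cite{PV19} found, by computer algebra, a nonlocal third-order operator of the class
introduced in \cite{CFPV}. Their theorem does not address the compatibility of the
two.

More is known for WDVV. Compatible operators of orders one and three were found for
$N=3$ in \cite{FGMN,VaV}, and for particular metrics with $N=4,5$ in
\cite{FM,PV15,LOV}. Opanasenko and Vitolo \cite{OV} constructed the third-order
operator for all $N$ and $\eta$. They conjectured that the systems always commute,
and that they have a unique compatible first-order operator of Ferapontov type
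\cite[Conjecture 2]{OV}; existence had been conjectured in \cite{VaV}.

In this paper we \emph{determine all local and weakly nonlocal Hamiltonian operators
of both equations, for every $N\ge3$}.

For the Oriented Associativity equation we construct compatible homogeneous
Hamiltonian operators $A_d$ of every order $d\in\Z$. The operators $A_1$ and $A_2$
are local, and for $N=3$ the operator of \cite{PV19} is $-A_3$. The second-order
operator seems to be new even for $N=3$. We then prove that \emph{the weakly nonlocal
Hamiltonian operators of the equation are exactly the linear combinations of
$A_0,A_1,A_2,\dots$, and the local ones are exactly the combinations of $A_1$ and
$A_2$} (Theorem~\ref{th:ori}). The flat unit cannot be dropped: without it there is
no nonzero weakly nonlocal Hamiltonian operator (Proposition~\ref{pr:nounit}).

In the WDVV reduction the operators of odd order survive, and \emph{both conjectures
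of \cite{OV} follow} (Theorem~\ref{th:wdvv}). We also show that the line congruence
of the Oriented Associativity equation is linear, a question left open in
\cite{PV19}.

No computer calculation is needed. The operators come from the classical Poisson
pencil $\p_x-z\ad_L$ by a reduction of Dirac type; Dirac reduction was used to
produce nonlocal third-order operators in \cite{CFPV}. We rely on the theory of
nonlocal Poisson structures of De Sole and Kac \cite{DSK} and on formal
diagonalization \cite{DS}. The classification uses three-wave resonances, an idea of
Zakharov and Schulman \cite{ZS}, in the symbolic representation \cite{MiN}.

\section{The Oriented Associativity equation}

We work over $\C$, with $N\geq3$. Let $e_1,\dots,e_N$ be the standard basis, and put
$e=e_1$, $f=e_2$, $x=t^2$, $\p=\p_x$. The algebra $\fg=\mathfrak{gl}_N$ carries the
form $\la X,Y\ra=\tr XY$. We treat two cases together.
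\begin{itemize}
\item \emph{Oriented case}: $\fp=\fg$, $\fk=0$, $s=1$.
\item \emph{WDVV case}: $\fp$ and $\fk$ are the spaces of symmetric and
skew-symmetric operators for a nondegenerate symmetric form $\eta$, and $s=2$.
\end{itemize}
The matrices $(C_j)^i_k=\p^2c^i/\p t^j\p t^k$ lie in $\fp$ and satisfy $C_je=e_j$.
Equation \eqref{ori} says that they commute. We take as field variable the matrix
$L=C_2$. It belongs to the affine space $M$ with tangent space $T$, where
\[
M=\{L\in\fp: Le=f\},\qquad T=\{X\in\fp:Xe=0\}.
\]
The dimension is $N(N-1)/s$.

Suppose that $L$ has simple eigenvalues $\lambda_i$, with projectors $P_i$, and that
$e$ is a cyclic vector. The centralizer $Z$ of $L$ is spanned by the $P_i$, lies in
$\fp$, and is mapped isomorphically onto $\C^N$ by $Y\mapsto Ye$. So each $a\in\C^N$
determines a unique $C_a(L)\in Z$ with $C_ae=a$. In particular $C_e=1$, $C_f=L$ and
$C_j=C_{e_j}$. We obtain the systems of conservation laws
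\begin{equation}\label{sys}
L_{t_a}=\p_x C_a(L).
\end{equation}
The nontrivial ones are given by $a=e_3,\dots,e_N$. In the WDVV case these are the
first-order WDVV systems of \cite{OV}; since $\eta$ is arbitrary, the choice $x=t^2$
is no restriction. In the oriented case with $N=3$ we have
\begin{equation}\label{N3}
L=\begin{pmatrix}0&q^1&q^2\\1&q^3&q^4\\0&q^5&q^6\end{pmatrix},\qquad
C_3=\frac{L^2-q^3L-q^1}{q^5},
\end{equation}
and \eqref{sys} is the six-component system of \cite{PS,PV19}.

Put $J=\ad_L$, and let $V_a\colon T\to T$ be the differential of $C_a$.
Differentiating $[L,C_a]=0$ gives
\begin{equation}\label{JV}
JV_aX=[C_a,X],\qquad X\in T.
\end{equation}
The next argument is close to the use of a cyclic vector in \cite{HM}.

\begin{lemma}\label{le:comm}
The systems \eqref{sys} commute. Their joint solutions are, locally, the matrices
$C_2$ of solutions of \eqref{ori} with a flat unit (respectively, of WDVV).
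\end{lemma}
\begin{proof}
The matrix $Y=\p_{t_a}C_b-\p_{t_b}C_a$ lies in $T$. By \eqref{JV},
\[
JY=[C_b,\p C_a]-[C_a,\p C_b]=\p[C_b,C_a]=0.
\]
Hence $Y\in T\cap Z=0$, and the flows commute. On a joint solution we thus have
$\p_jC_k=\p_kC_j$, and also $C_je_k=C_jC_ke=C_ke_j$. So $\p_l(C_j)^i_k$ is symmetric
in $l,j,k$, and $(C_j)^i_k$ is the Hessian of a function $c^i$. In the WDVV case
$\eta_{mi}(C_j)^i_k$ is totally symmetric, and so is the third derivative of one
function. The converse was seen above.
\end{proof}

Let $\mu_i$ be the eigenvalues of $C_a$, and put
$\lambda_{ij}=\lambda_i-\lambda_j$, $v_{ij}=(\mu_i-\mu_j)/\lambda_{ij}$. By
\eqref{JV}, the $v_{ij}$ are the eigenvalues of $V_a$.

\begin{lemma}\label{le:gen}
Let $e,f,a$ be linearly independent. A generic $L\in M$ has simple spectrum, has $e$
as a cyclic vector, and has pairwise distinct $v_{ij}$, $i<j$.
\end{lemma}
\begin{proof}
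The conditions are Zariski open, so one example suffices. Consider bases $(\psi^i)$
of $(\C^N)^*$, orthonormal and of fixed orientation in the WDVV case. They form an
irreducible variety, stable under permutations combined with a change of sign. If one
of the functions
\[
\psi^i(e),\qquad(\psi^i\wedge\psi^j)(e,f),\qquad
(\psi^i\wedge\psi^j\wedge\psi^k)(e,f,a)
\]
with distinct indices vanished identically, it would do so for all choices of
indices, which is absurd.

For a generic basis define $L\in M$ by $\psi^iL=\lambda_i\psi^i$, with
$\lambda_i=\psi^i(f)/\psi^i(e)$. Then the spectrum is simple, $e$ is cyclic, and
$\mu_i=\psi^i(a)/\psi^i(e)$. No three of the points $(\lambda_i,\mu_i)$ are
collinear, so $v_{ij}\ne v_{ik}$. If $v_{12}=v_{34}$ held identically, so would
$v_{13}=v_{24}$ and $v_{14}=v_{23}$. The four points would then form a parallelogram
with parallel diagonals, which is impossible.
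\end{proof}

\section{Compatible operators for the systems of\\ conservation laws}

Fix a connected open set $U\subset M$ on which the $\lambda_i$ are distinct and
holomorphic and $e$ is cyclic. The coefficients of our operators are polynomials in
$L_x,L_{xx},\dots$ with holomorphic dependence on $L\in U$. We use the grading
$\deg\p=1$, $\deg\p^rL=r$. A star denotes the formal adjoint; for a vector $X$, the
symbol $X^*$ means pairing with $X$.

An operator is \emph{local} if it is differential. It is \emph{weakly nonlocal}
\cite{MaN} if it is a local operator plus a finite sum
$\sum X_\alpha\p^{-1}Y_\alpha^*$. By the Wronskian criterion, such an operator
determines the tensor $\sum X_\alpha\otimes_\C Y_\alpha$, which we call its
\emph{tail}.

We say that the system \eqref{sys} \emph{admits} a pseudodifferential operator $A$ if
\begin{equation}\label{inv}
A_t=\ell A+A\ell^*,\qquad \ell=\p\circ V_a,\quad t=t_a.
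\end{equation}
This is the operator form of the condition of \cite{KKV} used in \cite{PV19}; see
also \cite{VeV1}. A Hamiltonian operator of the system is a Hamiltonian operator that
it admits.

We understand the Hamiltonian property of rational pseudodifferential operators as in
\cite{DSK}, and we use two results from Sections 5 and 6 of that paper.
\begin{itemize}
\item[(a)] An invertible skew-adjoint rational operator is Hamiltonian if and only if
its inverse $S$ is symplectic, that is, for all $i,j,k$,
\begin{equation}\label{closed}
\sum_{r\ge0}\Big(p^r\frac{\p S_{kj}(q)}{\p u^i_{(r)}}
-q^r\frac{\p S_{ki}(p)}{\p u^j_{(r)}}
+(-p-q-\p)^r\frac{\p S_{ji}(p)}{\p u^k_{(r)}}\Big)=0.
\end{equation}
Here $S(p)$ is the symbol and $u^i_{(r)}$ are the jet coordinates.
\item[(b)] If $H$ and $K$ are compatible Hamiltonian operators and $K$ is invertible,
then every finite linear combination of the $(HK^{-1})^nK$, $n\ge0$, is Hamiltonian.
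\end{itemize}
Condition \eqref{closed} is linear in $S$. It is also inherited by the restriction to
an affine subspace: in adapted linear coordinates, keep only the tangent indices and
set the remaining coordinates equal to constants.

Let $\Pi=1-\sum P_iP_i^*$ be the orthogonal projection of $\fg$ onto $Z^\perp$. Let
$\Lambda$ be the inverse of $J$ on $Z^\perp$, extended by zero on $Z$. Put
\begin{equation}\label{FD}
F=\Pi\p^{-1}\Pi,\qquad D=\p-\sum_i\p P_i\p^{-1}P_i^*\p .
\end{equation}
Since $P_{i,x}\in Z^\perp$, we have $P_i^*\p P_j=\delta_{ij}\p$. Hence $DP_j=0$ and,
by skew-adjointness, $P_j^*D=0$. It follows that
\begin{equation}\label{D}
D=\Pi D\Pi=\Pi\p\Pi+\sum_iP_{i,x}\p^{-1}P_{i,x}^*,\qquad DF=FD=\Pi .
\end{equation}
So $JF$ is invertible on $Z^\perp$, with inverse $D\Lambda$. We define skew-adjoint
operators on $Z^\perp$ by $K_d=F(JF)^{1-d}$. Thus
\[
K_1=F,\quad K_2=\Lambda,\quad K_3=\Lambda D\Lambda,\quad
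K_d^{-1}=(J\p^{-1})^{d-2}J\ \ (d\ge2).
\]

Put $\fm=\fp\cap Z^\perp$. In the WDVV case $J$ interchanges $\fm$ and $\fk$, while
$F$ preserves them. So in both cases $K_d$ preserves $\fm$ when $d\in1+s\Z$.

Let $\iota\colon T\to\fg$ be the inclusion and $\pi\colon\fg\to T$ the projection
along $Z\oplus\fk$, so that
\begin{equation}\label{pi}
\pi Y=Y-C_{Ye},\qquad Y\in\fp.
\end{equation}
The maps $\pi\colon\fm\to T$ and $\pi^*\colon T^*\to\fm$ are isomorphisms, with
inverses $\Pi\iota$ and $\iota^*$. Our operators are
\begin{equation}\label{Ad}
A_d=\p\,\pi K_d\pi^*\p,\qquad d\in1+s\Z .
\end{equation}
The operator $A_d$ is homogeneous of order $d$, with nondegenerate leading
coefficient $\pi\Lambda^{d-1}\pi^*$. For any invertible operator $K$ on $\fm$,
\begin{equation}\label{invA}
(\p\,\pi K\pi^*\p)^{-1}=\iota^*\p^{-1}K^{-1}\p^{-1}\iota .
\end{equation}
In particular $A_{d\pm s}=A_dA_{d\mp s}^{-1}A_d$.

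\begin{lemma}\label{le:pencil}
Every finite linear combination of the $A_d$ is Hamiltonian, and is admitted by all
the systems \eqref{sys}.
\end{lemma}
\begin{proof}
For every constant $z$, the operator $\p-zJ$ is the affine Lie--Poisson operator on
$\fg$, so it is Hamiltonian. By (a), both $G=(\p-zJ)^{-1}$ and $\p^{-1}$ are
symplectic. Hence so is the restriction of their difference to $M$:
\[
S=\iota^*(G-\p^{-1})\iota=\sum_{k\ge1}z^k\iota^*\p^{-1}K_{k+1}^{-1}\p^{-1}\iota .
\]
In the WDVV case the terms with odd $k$ vanish, because $\iota^*\fk=0$. With
$\rho=zJF$ and $z\ne0$ we have
\[
\sum_{k\ge1}z^{sk}K_{sk+1}^{-1}=\rho^s(1-\rho^s)^{-1}D,
\]
whose inverse is $F(\rho^{-s}-1)=z^{-s}K_{1+s}-K_1$. By \eqref{invA},
\begin{equation}\label{key}
S^{-1}=z^{-s}A_{1+s}-A_1 .
\end{equation}
By (a) this operator is Hamiltonian for all $z\ne0$. The Jacobi identity is quadratic
in $z^{-s}$, so $A_1$ and $A_{1+s}$ are compatible Hamiltonian operators. Now (b)
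shows that the $A_d$ with $d\le1+s$ are compatible. Applying (b) again to
$K=A_m$, $H=A_{m+s}$, with $m$ arbitrarily negative, we obtain the whole family.

Put $c=\ad_{C_a}$. Along \eqref{sys} we have $J_t=[\p,c]=[\p-zJ,c]$, hence
$G_t=z(cG-Gc)$. From $(G-\p^{-1})\p=zGJ$ and \eqref{JV} we get
$S\ell=z\iota^*Gc\,\iota$. Taking adjoints gives $\ell^*S=-z\iota^*cG\iota$.
Therefore $S_t+S\ell+\ell^*S=0$, which is \eqref{inv} for $S^{-1}$. By \eqref{key},
$A_1$ and $A_{1+s}$ are admitted. Finally, if $A$ and $A'$ satisfy \eqref{inv}, then
so does $AA'^{-1}A$.
\end{proof}

\section{First-order and second-order Hamiltonian\\ structures}

\begin{lemma}\label{le:A1}
We have
\begin{equation}\label{A1}
A_1=\pi\pi^*\p+\pi_x\pi^*-\frac{\eta_{11}}2\sum_{j,k=2}^N\eta^{jk}\,
C_{j,x}\,\p^{-1}\,C_{k,x}^*,
\end{equation}
where the last term is absent in the oriented case. The inverse of the leading
coefficient is the metric
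\begin{equation}\label{g1}
\tr(dL^2)-\sum_id\lambda_i^2 .
\end{equation}
\end{lemma}
\begin{proof}
From $\p\pi\p^{-1}=\pi+\pi_x\p^{-1}$ and its adjoint we get
\[
A_1=\p\pi\p^{-1}\pi^*\p=\pi\pi^*\p+\pi_x\pi^*-\pi_x\p^{-1}\pi_x^* .
\]
By \eqref{pi}, $\pi_xY=-\sum_j(Ye)^jC_{j,x}$ for $Y\in\fp$. Hence
$\pi_x\p^{-1}\pi_x^*=\sum\kappa^{jk}C_{j,x}\p^{-1}C_{k,x}^*$, where
$\kappa=\sum Y_\alpha e\otimes Y^\alpha e$ for dual bases $Y_\alpha,Y^\alpha$ of
$\fp$. Using matrix units we find $\kappa=e\otimes e$ in the oriented case, and
$\kappa=\frac12(e\otimes e+\eta_{11}\eta^{-1})$ in the WDVV case. As $C_{1,x}=0$,
this gives \eqref{A1}. The inverse of $\pi\pi^*$ is $\iota^*\Pi\iota$, and
$d\lambda_i=\tr(P_i\,dL)$, which gives \eqref{g1}.
\end{proof}

In the WDVV case, $A_1$ is therefore local when $\eta_{11}=0$. When $\eta_{11}\ne0$,
the matrix $(\eta^{jk})_{j,k\ge2}$ has determinant $\eta_{11}/\det\eta\neq0$. Then
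$A_1$ is a nonlocal operator of Ferapontov type \cite{Fer}, whose tail is made of the
WDVV flows and the $x$-translation.

In the oriented case $A_1$ is local, and its flat coordinates are explicit. Let
$\bar L=(L^i_j)_{i,j\ge2}$. Then $\tr(dL^2)=\tr(d\bar L^2)$ and
$\sum\lambda_i=\tr\bar L$. So \eqref{g1} has constant coefficients in terms of
$\bar L,\lambda_1,\dots,\lambda_{N-1}$. These $N(N-1)$ functions are coordinates,
because the metric is nondegenerate. For $N=3$ we recover the operator of \cite{PS},
up to sign.

The oriented case has a second local operator. The inverse of $\pi\Lambda\pi^*$ is
$\iota^*J\iota$, so
\begin{equation}\label{A2}
A_2=-\p\circ\theta^{-1}\circ\p,\qquad\theta(X,Y)=\tr(L[X,Y]).
\end{equation}
In the coordinates \eqref{N3},
\[
(\theta_{ij})=\begin{pmatrix}
0&0&1&0&0&0\\ 0&0&0&0&1&0\\ -1&0&0&q^5&-q^4&0\\
0&0&-q^5&0&q^3-q^6&q^5\\ 0&-1&q^4&q^6-q^3&0&-q^4\\ 0&0&0&-q^5&q^4&0
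\end{pmatrix}.
\]

\begin{remark}
Fix $L_0\in M$ and a constant $W\in\fg$ with $We=a$. The line congruence of the
oriented system consists of the planes spanned by $L$ and $C_a(L)$ in
$T\oplus\C L_0\oplus\C W$. Since $\theta$ is nondegenerate, $C_a$ is the only
solution $C\in W+T$ of $\iota^*[L,C]=0$. These equations are linear in $L\wedge C$,
so the congruence is linear. This agrees with the general description of systems with
a second-order operator in \cite{GGV}.
\end{remark}

\section{Third-order and higher Hamiltonian\\ structures}

From \eqref{D} we obtain
\begin{equation}\label{A3}
-A_3=\p\Big(-\pi\Lambda\,\p\,\Lambda\pi^*+\sum_{i=1}^Nw_i\p^{-1}w_i^*\Big)\p,\qquad
w_i=\pi\Lambda P_{i,x}.
\end{equation}
The inverse of the leading coefficient is $-\iota^*J^2\iota$, that is, the Monge
metric
\begin{equation}\label{g3}
g=\tr\big([L,dL]^2\big).
\end{equation}
In the WDVV case $\Lambda P_{i,x}\in\fk$, so $w_i=0$ and $A_3$ is local.

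In the oriented case $J\,dP_i=[P_i,dL]$ gives $g(X,w_i)=\tr(P_i[X,L_x])$ for
$X\in T$. Moreover $\sum w_i=0$. For $N=3$ the nonlocal sum in \eqref{A3} becomes
\[
2w_1\p^{-1}w_1^*+(w_1\p^{-1}w_2^*+w_2\p^{-1}w_1^*)+2w_2\p^{-1}w_2^*,
\]
which explains the constants $2,1,2$ in the theorem of \cite{PV19}.

We next find the Hamiltonians. Fix $L_0\in M$ and a constant $W\in\fp$ with $We=a$.
Let $B$ be a potential: $B_x=L$ and $B-xL_0\in T$.

\begin{lemma}\label{le:ham}
For $d=1,2,3$ (only $d=1,3$ in the WDVV case) the system \eqref{sys} is
$L_t=A_d\,\delta H_d/\delta L$, where
\begin{equation}\label{Hd}
H_d=-\frac1d\int\tr\big(L\,\ad_B^{\,d-1}W\big)\,dx .
\end{equation}
If $A_d$ is nonlocal, the primitives are chosen as in the proof.
\end{lemma}
\begin{proof}
By \eqref{pi}, $\p C_a=-\pi_xW$. For $d=1$ we have $\delta H_1/\delta L=-\iota^*W$.
The matrix $Y=\pi^*\iota^*W-W$ is a primitive of $\pi_x^*\iota^*W$, and with this
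choice
\[
A_1\iota^*W=\pi_x(\pi^*\iota^*W-Y)=\pi_xW .
\]
When $A_1$ is local the term $\pi_xY$ is indeed zero, because $Y\in\fp\cap T^\perp$
then implies $Ye\in\C e$.

For $d=2,3$, integration by parts and the Jacobi identity give
\[
-\p\frac{\delta H_d}{\delta L}=\frac{\delta H_d}{\delta B}
=\iota^*[L,\ad_B^{\,d-2}W],
\]
and the commutator lies in $\fm$. We have $K_2[L,W]=\Pi W$. Since
$P_i^*\p[B,W]=0$, taking the zero primitive in \eqref{FD} gives
$K_3[L,[B,W]]=\Lambda D[B,W]=\Lambda[L,W]=\Pi W$. In both cases
$A_d\,\delta H_d/\delta L=-\pi_xW$.
\end{proof}

\begin{lemma}\label{le:tails}
All $A_d$ with $d\ge0$ are weakly nonlocal. For $d\ge1+2s$ they are not local. In the
oriented case the tail of $A_d$, $d\ge2$, has rank $(N-1)(d-2)$.
\end{lemma}
\begin{proof}
The case $d=1$ is Lemma~\ref{le:A1}. For $d\le0$ we have
\begin{equation}\label{neg}
A_d=(\pi+\pi_x\p^{-1})(J\p^{-1})^{-d}J(\pi^*-\p^{-1}\pi_x^*).
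\end{equation}
The value $d=0$ occurs only in the oriented case. There $\pi_x^*$ takes values in the
constant space $\{e\otimes\xi:\xi(e)=0\}$. The operator $J$ maps it into the constant
space $\{Y:Ye\in\C e\}$, on which $\pi_x$ vanishes. So
$\pi_x\p^{-1}J\p^{-1}\pi_x^*=0$, and $A_0$ is weakly nonlocal.

Let $d\ge2$. Formal diagonalization \cite{DS} provides a matrix
$\Gamma=\sum_{r\ge0}z^{-r}\Gamma_r$, with $\deg\Gamma_r=r$ and $\Gamma_0$ invertible,
such that
\[
\Gamma^{-1}(\p-zL)\Gamma=\p-\operatorname{diag}(h_i),\qquad h_i=z\lambda_i+O(1).
\]
Put $R_i=\Gamma E_{ii}\Gamma^{-1}=\sum_r z^{-r}R_{i,r}$, where $E_{ij}$ are the
matrix units. Then
\begin{equation}\label{R}
R_{i,0}=P_i,\qquad\p R_{i,r}=JR_{i,r+1},\qquad\textstyle\sum_iR_i=1 .
\end{equation}
Conjugation by $\Gamma$ turns $\p-zJ$ into $\p$ on diagonal matrices, and into
$\p-h_j+h_k$ on $E_{jk}$. The latter has an inverse in powers of $z^{-1}$ with local
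coefficients. So $\p-zJ$ has an inverse
\[
\sum_{k\ge0}z^{-k}G_k=\sum_iR_i\p^{-1}R_i^*+\sum_{k\ge1}z^{-k}\,(\text{local}).
\]
We have $G_0\Pi=0$, $\p G_0-JG_1=1$, and $\p G_k=JG_{k+1}$ for $k\ge1$. The first two
equations give $\Pi G_1\Pi=-\Lambda$. The third gives
$\Pi G_k\Pi=FJ\,\Pi G_{k+1}\Pi$. By induction $K_d=-\Pi G_{d-1}\Pi$. As $\pi P_i=0$,
we conclude that
\begin{equation}\label{tail}
A_d=(\text{local})+\sum_{i=1}^N\ \sum_{\substack{r+r'=d-1\\ r,r'\ge1}}
X_{i,r}\,\p^{-1}X_{i,r'}^*,\qquad X_{i,r}=\p(\pi R_{i,r}).
\end{equation}

The vector $X_{i,r}$ has degree $r+1$. By \eqref{R}, its term linear in the
derivatives of $L$ is $\pi\Lambda^{r+1}[P_i,\p^{r+1}L]$. Suppose that $s$ divides
$r$. Then $\Lambda^{r+1}[P_i,T]\subset\fm$, and $\pi$ is injective on $\fm$. A
combination of the $P_i$ that commutes with $\fm$ is scalar. So $\sum_iX_{i,r}=0$ is
the only linear relation among $X_{1,r},\dots,X_{N,r}$. The matrix
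$(1+\delta_{ij})$ of size $N-1$ is invertible, so $\sum_iX_{i,r}\otimes X_{i,r'}$ has
rank $N-1$ whenever $s$ divides $r$ and $r'$. Different values of $r$ give different
degrees, and the remaining claims follow.
\end{proof}

\section{Classification of the Hamiltonian structures}

Fix $a$ independent of $e,f$, and a point $L_0\in U$ as in Lemma~\ref{le:gen}. From
now on $E_{ij}$ are the matrix units in an eigenbasis of $L_0$, orthonormal in the
WDVV case. We identify $T$ and $T^*$ with $\fm$ at $L_0$, through $\Pi\iota$ and
$\pi^*$. By \eqref{JV}, $V=V_a(L_0)$ is self-adjoint, and its eigenspace for $v_{ij}$
is
\[
\fm_{ij}=\fm\cap(\C E_{ij}+\C E_{ji}).
\]
We write $v_X$ for the eigenvalue of an eigenvector $X$.

Let $Q$ be the second differential of $C_a$ at $L_0$. Differentiating $[L,C_a]=0$
twice gives $JQ(X,Y)=(v_X-v_Y)[X,Y]$ for eigenvectors $X,Y\in T$. Our identification
changes $X$ and $Y$ by diagonal matrices. So, for distinct $i,j,k$ and
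$X\in\fm_{ij}$, $Y\in\fm_{jk}$, the $\fm_{ik}$-component of $Q(X,Y)$ is
\begin{equation}\label{Q}
Q(X,Y)_{ik}=(v_{ij}-v_{jk})\,\Lambda[X,Y].
\end{equation}
These components span $\fm_{ik}$. We will also use the resonance relation
\begin{equation}\label{res}
\lambda_{ij}(v_{ij}-v_{ik})+\lambda_{jk}(v_{jk}-v_{ik})=0 .
\end{equation}

Put $u=L-L_0$, so that $u_t=\p(Vu+\frac12Q(u,u)+\cdots)$ and
$\ell=\p(V+Q(u,\cdot)+\cdots)$. Given a pseudodifferential operator $A$, expand its
coefficients in Taylor series in $u,u_x,\dots$. The part of degree $n$ is determined
by its symbol
\[
\sigma_n(p;q_1,X_1;\dots;q_n,X_n).
\]
This is obtained by substituting $u=\sum\varepsilon_mX_m\exp(q_mx)$ in $A(p)$ and
taking the coefficient of $\varepsilon_1\cdots\varepsilon_n\exp(\sum q_mx)$. It is a
Laurent series in $p^{-1}$ whose coefficients are polynomials in the $q_m$. For
example, $A_d$ has $\sigma_0(p)=p^d\Lambda^{d-1}$.

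Evaluate the degree $n$ part of \eqref{inv} on eigenvectors $X_m,\varphi,\psi$. It
has the form
\begin{equation}\label{degn}
\Big(\sum_mq_m(v_{X_m}-v_\psi)+p(v_\varphi-v_\psi)\Big)\la\psi,\sigma_n\varphi\ra
=\text{terms linear in }\sigma_0,\dots,\sigma_{n-1}.
\end{equation}
For $n=0$ this says that $\sigma_0(p)$ preserves each $\fm_{ij}$.

\begin{lemma}\label{le:rigid}
A pseudodifferential operator that satisfies \eqref{inv} and has $\sigma_0=0$ is
zero.
\end{lemma}
\begin{proof}
Otherwise let $\sigma_n$, $n\ge1$, be the first nonzero symbol. By \eqref{degn},
$\la\psi,\sigma_n\varphi\ra=0$ unless $\psi$, $\varphi$ and all the $X_m$ lie in the
same eigenspace.

Take $\psi,\varphi,X_2,\dots,X_n\in\fm_{ik}$. Choose $j\ne i,k$, and take
$X'\in\fm_{ij}$, $X''\in\fm_{jk}$. Consider the degree $n+1$ part of \eqref{inv} with
arguments $(q',X')$, $(q'',X'')$, $(q_2,X_2),\dots,(q_n,X_n)$. In every term that
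contains $\sigma_n$, at least one of $\psi,\varphi$ is contracted directly with
$\sigma_n$. Such a term vanishes if $X'$ or $X''$ is also an argument of $\sigma_n$.
The only remaining one comes from $A_t$, with $X'$ and $X''$ both inside $Q$. Hence
\begin{multline*}
\big(q'(v_{ij}-v_{ik})+q''(v_{jk}-v_{ik})\big)\la\psi,\sigma_{n+1}\varphi\ra\\
+(q'+q'')\big\la\psi,\sigma_n\big(p;q'+q'',Q(X',X'')_{ik};q_2,X_2;\dots\big)
\varphi\big\ra=0 .
\end{multline*}
Put $q'=\lambda_{ij}y$ and $q''=\lambda_{jk}y$. The first term vanishes by
\eqref{res}, while $q'+q''=\lambda_{ik}y$ is arbitrary. The vectors $Q(X',X'')_{ik}$
span $\fm_{ik}$, so $\sigma_n=0$, a contradiction.
\end{proof}

\begin{lemma}\label{le:class}
A weakly nonlocal operator $A$ that satisfies \eqref{inv} is a finite linear
combination, with constant coefficients, of the $A_d$ with $d\ge0$. Moreover, $A_0$
is not local.
\end{lemma}
\begin{proof}
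For a weakly nonlocal operator, $p\,\sigma_0(p)$ and $p(p+q)\sigma_1(p;q,X)$ are
polynomials. Take $X\in\fm_{ij}$, $\varphi\in\fm_{jk}$, $\psi\in\fm_{ik}$. Equation
\eqref{degn} for $n=1$ is then an identity of rational functions:
\begin{multline*}
\big(q(v_{ij}-v_{ik})+p(v_{jk}-v_{ik})\big)\la\psi,\sigma_1\varphi\ra\\
=(p+q)\la\psi,Q(X,\sigma_0(p)\varphi)\ra-p\la\varphi,Q(X,\sigma_0(p+q)^*\psi)\ra ,
\end{multline*}
where the star is the matrix transpose for $\la\,,\ra$. Put
\[
q=\lambda_{ij}y,\qquad p=\lambda_{jk}y,\qquad p+q=\lambda_{ik}y,\qquad y\ne0.
\]
Here $\sigma_1$ has no pole, so \eqref{res} gives
\begin{equation}\label{tri0}
(p+q)\la\psi,Q(X,\sigma_0(p)\varphi)\ra=p\la\varphi,Q(X,\sigma_0(p+q)^*\psi)\ra .
\end{equation}
Also by \eqref{res}, $(v_{ij}-v_{ik})/(v_{ij}-v_{jk})=p/(p+q)$. Using \eqref{Q} and
the skew-symmetry of $\Lambda$ and $\ad_X$, we obtain
\begin{equation}\label{tri}
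p^{-2}\Lambda[X,\sigma_0(p)\varphi]=(p+q)^{-2}\sigma_0(p+q)[X,\Lambda\varphi].
\end{equation}

In the oriented case write
$\sigma_0(p)E_{jk}=\alpha_{jk}(p)E_{jk}+\beta_{jk}(p)E_{kj}$, and put
\[
\chi_{jk}(y)=\alpha_{jk}(\lambda_{jk}y)/\lambda_{jk}.
\]
With $X=E_{ij}$ and $\varphi=E_{jk}$, equation \eqref{tri} gives $\beta_{ik}=0$ and
$\chi_{jk}=\chi_{ik}$. With $X=E_{ji}$ and $\varphi=E_{kj}$, it gives
$\chi_{kj}=\chi_{ki}$. As $N\ge3$, all the $\chi_{jk}$ are equal to one function
$\chi$.

In the WDVV case $\sigma_0(p)$ acts on the line $\fm_{jk}$ by a scalar
$\alpha_{jk}(p)=\alpha_{kj}(p)$. Define $\chi_{jk}$ in the same way; then
$\chi_{kj}(y)=-\chi_{jk}(-y)$. With $X=E_{ij}+E_{ji}$ and $\varphi=E_{jk}+E_{kj}$,
equation \eqref{tri} gives $\chi_{jk}=\chi_{ik}$. As $N\ge3$, all the $\chi_{jk}$ are
equal to one odd function $\chi$.

In both cases $\chi=\sum c_dy^d$, a finite sum over $d\in1+s\Z$ with $d\ge-1$. This
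means that $\sigma_0(p)=\sum c_dp^d\Lambda^{d-1}$. By Lemmas~\ref{le:pencil} and
\ref{le:rigid}, $A=\sum c_dA_d$.

It remains to examine $d=0,-1$. By \eqref{neg}, the symbol $\sigma_1$ of $A_d$ is
\[
q\,p^{d-1}\,d\pi(X)\,J^{1-d}\pi^*+O(p^{d})\qquad(p\to0),
\]
where $d\pi$ is the differential of $\pi$. The image of $J^{1-d}\pi^*$ is $\fm$, and
$d\pi(X)Y=-V_{Ye}X$. For $0\ne Y\in\fm_{12}$, the vector $Ye$ is nonzero and has zero
third component in the eigenbasis. So $Ye\notin\C e$, the matrix $C_{Ye}$ is not
scalar, and $V_{Ye}\ne0$ by \eqref{JV}. The pole therefore has order exactly $1-d$.
Thus $A_0$ is not local and $A_{-1}$ is not weakly nonlocal. By
Lemma~\ref{le:tails}, $c_{-1}=0$.
\end{proof}

\begin{remark}
For eigenvector fields $X\in\fm_{ij}$, $Y\in\fm_{jk}$, differentiate $V_aY=v_{jk}Y$
along $X$, and $V_aX=v_{ij}X$ along $Y$. This shows that the $\fm_{ik}$-component of
their Lie bracket is
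$\big((v_{jk}-v_{ik})^{-1}-(v_{ij}-v_{ik})^{-1}\big)Q(X,Y)_{ik}$, which is not
identically zero. So the Haantjes tensor of \eqref{sys} is nonzero. In view of
\eqref{A2}, the assertion in \cite{VeV2} that this tensor vanishes for all systems
with a second-order homogeneous Hamiltonian operator does not hold in general.
\end{remark}

The same method applies to \eqref{ori} without the unit condition. Take $x=t^1$ and
$L=C_1\in\mathfrak{gl}_N$ generic. Then $C_j$ is the matrix that commutes with $L$
and satisfies $C_je_1=Le_j$. We obtain systems $L_{t^j}=\p_xC_j(L)$, $j\ge2$, with
$N^2$ components.

\begin{proposition}\label{pr:nounit}
For $N\ge3$, none of these systems admits a nonzero weakly nonlocal operator.
\end{proposition}
\begin{proof}
Adjoin a unit $e$ to $\C^N$ by setting $C_je=e_j$. The system becomes the restriction
of the oriented system \eqref{sys} in dimension $N+1$ to the matrices with image in
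$\C^N$. Give the index $0$ to the new eigenvalue. Then $(\lambda_0,\mu_0)=(0,0)$,
while the other points $(\lambda_i,\mu_i)$ can be chosen freely, so the $v_{ij}$ are
generically distinct. The tangent space is identified with the span of the $E_{ij}$,
$i\ne j$, $i\ne0$. We split the cotangent space into the dual eigenspaces.

Each such $E_{ij}$ equals $[E_{ik},E_{kj}]$ for some $k\ne0,i,j$, so the proof of
Lemma~\ref{le:rigid} still applies. So does the proof of \eqref{tri0}, which we use
for the triple of indices $0,i,j$, with $\psi$ dual to $E_{i0}$. Then
$\sigma_0(p+q)^*\psi\in\C E_{i0}$.

First take $X=E_{j0}$ and $\varphi\in\fm_{ij}^*$. By \eqref{Q} and
$[E_{j0},E_{i0}]=0$, the right-hand side of \eqref{tri0} vanishes. Hence the
$E_{ij}$-component of $\sigma_0(p)\varphi$ is zero. Exchanging $i$ and $j$ gives
$\sigma_0(p)\varphi=0$. Next take $X=E_{ij}$ and $\varphi$ dual to $E_{j0}$. Since
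$[E_{ij},E_{i0}]=0$ and $[E_{ij},E_{j0}]=E_{i0}$, we again get
$\sigma_0(p)\varphi=0$. Thus $\sigma_0=0$, and the operator is zero.
\end{proof}

We can now state the main results. In both theorems $N\ge3$, and $a$ is any vector
independent of $e,f$.

\begin{theorem}\label{th:ori}
Write the Oriented Associativity equation with a flat unit as the commuting systems
\eqref{sys} in $N(N-1)$ components.
\begin{enumerate}
\item The operators $A_d$, $d\in\Z$, of \eqref{Ad} are compatible Hamiltonian
operators of all these systems. Each system is tri-Hamiltonian with respect to
\eqref{A1}, \eqref{A2} and \eqref{A3}, with the Hamiltonians \eqref{Hd}.
\item The weakly nonlocal operators admitted by the single system $L_t=\p_xC_a$ are
exactly the finite linear combinations of the $A_d$, $d\ge0$. In particular, they are
all Hamiltonian and mutually compatible.
\item The local ones are exactly the linear combinations of $A_1$ and $A_2$. For
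$d\ge3$ the tail of $A_d$ has rank $(N-1)(d-2)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:wdvv}
For every $\eta$, the first-order WDVV systems \eqref{sys} commute.
\begin{enumerate}
\item The operators $A_d$, $d$ odd, are compatible Hamiltonian operators of all these
systems. Each system is bi-Hamiltonian with respect to the Ferapontov-type operator
\eqref{A1} and the local third-order operator $A_3=\p\pi\Lambda\p\Lambda\pi^*\p$.
\item The weakly nonlocal operators admitted by the single system $L_t=\p_xC_a$ are
exactly the finite linear combinations of $A_1,A_3,A_5,\dots$. In particular, the
first-order operator of Ferapontov type is unique up to a constant factor, even
without assuming compatibility with $A_3$.
\item The local ones are spanned by $A_1$ and $A_3$ if $\eta_{11}=0$, and by $A_3$ if
$\eta_{11}\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{th:ori} and \ref{th:wdvv}]
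Commutativity is Lemma~\ref{le:comm}. The first statements follow from
Lemmas~\ref{le:pencil}, \ref{le:A1} and \ref{le:ham}, and the second from
Lemmas~\ref{le:pencil}, \ref{le:tails} and \ref{le:class}. Since $A_d$ is homogeneous
of degree $d$, a homogeneous combination is a multiple of a single $A_d$, and a
combination is local only if each of its terms is local. The operator $A_0$ is not
local by Lemma~\ref{le:class}, and $A_d$ with $d\ge1+2s$ is not local by
Lemma~\ref{le:tails}. The remaining operators are described by \eqref{A1}, \eqref{A2}
and \eqref{A3}; in \eqref{A1} the vectors $C_{j,x}$, $j\ge2$, are linearly
independent by \eqref{JV}.
\end{proof}

By uniqueness, the third-order operator of \cite{OV} is a multiple of $A_3$, so
Theorem~\ref{th:wdvv} contains the bi-Hamiltonian conjecture of that paper. Likewise
the operator of \cite{PV19} is a multiple of $A_3$. It equals $-A_3$, because both
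its Monge metric and \eqref{g3} have $g_{11}=2$ in the coordinates \eqref{N3}.

\end{document}
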